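\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{teoA}{Theorem A}

\newcommand{\po}{\mathcal{P}}
\newcommand{\qo}{\mathcal{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\rank}{\operatorname{rank}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the factorization theorem\\ for products of abstract polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gleason and Hubard showed that abstract polytopes are closed under the join, the cartesian product, the direct sum and the topological product, that each of these products has unique prime factorization, and that the prime factors determine the automorphism group and the number of flag orbits. We prove all of this from the definitions, for the four products at once and for finite and infinite polytopes alike. The proof rests on two short arguments, one about the atoms of a section and one about distances in the Hasse diagram. It does not use the theorems of Hashimoto and Duffus on which the original proof depends.
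\end{abstract}

\section{Introduction}

From a polygon one can build three familiar solids: a pyramid, a prism and a bipyramid. Each comes from an operation on convex polytopes, namely the join $\Join$, the cartesian product $\times$ and the direct sum $\oplus$. A fourth operation, the topological product $\square$, multiplies boundaries, and turns two polygons into a torus tiled by squares.

In \cite{GH}, Gleason and Hubard define these four products for abstract polytopes. The topological product is taken only between polytopes of rank at least $2$, since for a segment and a polygon it would be disconnected. Their main theorem is the following.

\begin{teoA}[\cite{GH}]
Let $\odot$ be one of the products $\Join,\times,\oplus,\square$.
\begin{enumerate}
\item[a)] If $\po$ and $\qo$ are polytopes, then $\po\odot\qo\cong\qo\odot\po$ is a polytope. Hence so is every power $\po^m$.
\item[b)] Every polytope is a product of prime polytopes, which are unique up to order and isomorphism.
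\item[c)] If $\po=\qo_1^{m_1}\odot\dots\odot\qo_r^{m_r}$, with the $\qo_i$ prime and pairwise non-isomorphic, then its automorphism group is
\[
\G(\po)\cong\prod_{i=1}^r\bigl(\G(\qo_i)^{m_i}\rtimes S_{m_i}\bigr).
\]
\item[d)] If moreover $\qo_i$ has $k_i$ flag orbits, then the number of flag orbits of $\po$ is
\[
k=\frac{\bigl(\sum_{i=1}^r m_in_i\bigr)!}{\prod_{i=1}^r (n_i!)^{m_i}\,m_i!}\ \prod_{i=1}^r k_i^{m_i},
\]
where $n_i$ is $\rank\qo_i+1$ for $\Join$, $\rank\qo_i$ for $\times$ and $\oplus$, and $\rank\qo_i-1$ for $\square$.
\end{enumerate}
\end{teoA}

In d) we have cancelled the factors $(m_in_i)!$ from the formula in \cite{GH}, and taken $n_i$ as in \cite[Proposition 7.7]{GH}. The values of $n_i$ printed in the introduction of the arXiv version are too small by one: they would give the triangular prism one flag orbit instead of three.

The proof in \cite{GH} checks the polytope axioms for the join and adapts the argument to the other products. Four further lemmas show that the axioms pass from a product to its factors. Uniqueness is then taken from Hashimoto's theorem on connected posets \cite{Has}, and the automorphisms from a theorem of Duffus \cite{Duf}. This is the only earlier proof that we know of; Be{\ss}mann \cite{Bes}, for example, relies on it to study iterated prisms and pyramids.

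Here, Proposition~\ref{prop:iff} deals with the axioms for products and for factors together, and Proposition~\ref{prop:iso} takes the place of both quoted theorems. No outside result is assumed, but several ideas are borrowed. The reduction of the four products to products of posets, and the encoding of flags by words, come from \cite[Sections 5--7]{GH}. The proof of Proposition~\ref{prop:iso} adapts to posets the convexity proof of the Sabidussi--Vizing theorem for graphs given by Hammack, Imrich and Klav\v{z}ar \cite[Chapter 6]{HIK}. The description of a projection as a nearest-point map is also known for graphs and metric spaces (see \cite{BCILW,Tar}), and the link between factorizations of a poset and of its Hasse diagram was studied by Walker \cite{Wal}.

\section{Abstract polytopes}

Our posets are non-empty and may be infinite, but each poset $X$ has finite \emph{length} $\ell(X)$, the largest $n$ for which there is a chain $x_0<\dots<x_n$. We write $x\lessdot y$, and say that $y$ \emph{covers} $x$, if $x<y$ and no element lies strictly between them. A \emph{flag} is a maximal chain, that is, a chain $x_0\lessdot\dots\lessdot x_n$ from a minimal to a maximal element. A poset is \emph{graded} if all its flags have the same length, and \emph{bounded} if it has a least and a greatest element.

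We regard the \emph{Hasse diagram} of $X$ as the undirected graph that joins $x$ to $y$ whenever $x\lessdot y$. The poset is \emph{connected} if this graph is, and then $d(x,y)$ denotes the distance in it. Since every relation $x<y$ refines to a chain of covers, this agrees with the usual definition of connectedness by sequences of comparable elements.

For $F\le G$, the \emph{section} $G/F$ is $\{H\mid F\le H\le G\}$. Its \emph{proper part} is obtained by deleting $F$ and $G$, and its \emph{atoms} are its elements that cover $F$. Sections of a graded poset are graded. An \emph{(abstract) polytope} \cite{ARP} is a bounded graded poset $\po$ in which every section $S$ satisfies the following condition.
\begin{enumerate}
\item[(P)] If $\ell(S)=2$, the proper part of $S$ has exactly two elements. If $\ell(S)\ge3$, the proper part of $S$ is connected.
\end{enumerate}
The two halves of (P) are the diamond condition and strong connectivity. The \emph{rank} of $\po$ is $\ell(\po)-1$. Its group of order automorphisms is $\G(\po)$, and its \emph{flag orbits} are the orbits of $\G(\po)$ on the flags.

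\section{Products of posets}

The product $X_1*\dots*X_t$ of posets is the set of tuples $x=(x_1,\dots,x_t)$, with $x_i\in X_i$, ordered coordinatewise.

\begin{lemma}\label{lem:basic}
Let $X=X_1*\dots*X_t$.
\begin{enumerate}
\item[a)] An element of $X$ is minimal, maximal, least or greatest if and only if all its coordinates are.
\item[b)] $X$ is connected if and only if every $X_i$ is, and in that case
\begin{equation}\label{eq:dist}
d(x,y)=\sum_{i=1}^t d(x_i,y_i).
\end{equation}
\item[c)] The flags of $X$ correspond bijectively to the tuples $(\Psi_1,\dots,\Psi_t;w)$, where $\Psi_i$ is a flag of $X_i$ and $w$ is a word in the letters $1,\dots,t$ in which $i$ occurs $\ell(\Psi_i)$ times. Hence $\ell(X)=\sum_i\ell(X_i)$, and $X$ is graded if and only if every $X_i$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is immediate. If $x<y$ differ in two or more coordinates, then raising just one of them gives an element strictly between $x$ and $y$. So $x\lessdot y$ exactly when $x$ and $y$ differ in a single coordinate $i$ and $x_i\lessdot y_i$. A walk in the Hasse diagram of $X$ therefore amounts to a walk in each factor, together with a word that records which coordinate moves at each step. This gives b). Applied to ascending walks from a minimal to a maximal element, it gives c).
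\end{proof}

A poset is \emph{prime} if it has more than one element and is not isomorphic to a product of two posets that both have more than one element.

\begin{prop}\label{prop:iso}
Let $\varphi\colon X_1*\dots*X_t\to Y_1*\dots*Y_u$ be an isomorphism, where all the factors are connected prime posets. Then $t=u$, and there are a permutation $\sigma$ and isomorphisms $\varphi_i\colon X_i\to Y_{\sigma(i)}$ such that $\varphi(x)_{\sigma(i)}=\varphi_i(x_i)$ for all $x$ and $i$.
\end{prop}

\begin{proof}
Use $\varphi$ to regard the two products as a single poset, whose elements $z$ have two systems of coordinates, $z_i\in X_i$ and $z^j\in Y_j$. The distance depends only on the order, so (\ref{eq:dist}) holds in both systems. Fix an element $o$ and consider the \emph{layers}
\[
A_i=\{z\mid z_h=o_h\text{ for all }h\ne i\},\qquad
B_j=\{z\mid z^h=o^h\text{ for all }h\ne j\}.
\]
The coordinate maps $A_i\to X_i$ and $B_j\to Y_j$ are isomorphisms, and two layers of the same system meet only in $o$.

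Fix $i$, and choose $j$ such that the coordinate $z^j$ is not constant on $A_i$. Given $x,y\in A_i$, define $z$ by $z^j=x^j$ and $z^h=y^h$ for $h\neq j$. Computing in the second system, we find $d(x,z)+d(z,y)=d(x,y)$. In the first system this equation reads
\[
d(x_i,z_i)+d(z_i,y_i)+2\sum_{h\ne i}d(z_h,o_h)=d(x_i,y_i),
\]
so the triangle inequality forces $z\in A_i$. Thus $A_i=U*V$, where $U$ and $V$ are the projections of $A_i$ to $Y_j$ and to the product of the remaining $Y_h$. As $A_i$ is prime and $|U|>1$, the set $V$ consists of the projection of $o$ alone. In other words, $A_i\subseteq B_j$.

By symmetry $B_j$ lies in some $A_h$, and then $h=i$ and $A_i=B_j$. Likewise, every layer of the second system is a layer of the first. Hence $t=u$ and $A_i=B_{\sigma(i)}$ for a permutation $\sigma$.

Let $\varphi_i$ be the composite $X_i\cong A_i=B_{\sigma(i)}\cong Y_{\sigma(i)}$. Given any element $z$, let $p$ be a point of this common layer nearest to $z$. By (\ref{eq:dist}), applied in each system, $p_i=z_i$ and $p^{\sigma(i)}=z^{\sigma(i)}$. Therefore $\varphi_i(z_i)=z^{\sigma(i)}$.
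\end{proof}

\section{Products of polytopes}

From now on the product $\odot$ is fixed. The \emph{core} $\breve\po$ of a polytope $\po$ is what remains after deleting the faces shown below.
\[
\begin{array}{c|c|c}
\odot & \text{faces deleted} & \ell(\breve\po)\\ \hline
\Join & \text{none} & \rank\po+1\\
\times & \text{the least} & \rank\po\\
\oplus & \text{the greatest} & \rank\po\\
\square & \text{the least and the greatest} & \rank\po-1
\end{array}
\]
In the other direction, let $\widehat X$ be the poset $X$ with a new least element $\hat0$ adjoined if $\odot\in\{\times,\square\}$, and a new greatest element $\hat1$ adjoined if $\odot\in\{\oplus,\square\}$. As observed in \cite[Section 5]{GH}, the definitions of the four products then take the single form
\[
\po\odot\qo=\widehat{\breve\po*\breve\qo}.
\]
In particular $\odot$ is commutative and associative up to isomorphism, because $*$ is.

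A polytope is \emph{trivial} if its core has one element. This means rank $-1$ for $\Join$, and rank $0$ for $\times$ and $\oplus$ (for which, as in \cite{GH}, rank $-1$ is not allowed). A trivial polytope is a unit for $\odot$, and we view it as the empty product. Every core is connected: either it has a least or a greatest element, or it is the proper part of a polytope of rank at least $2$. Part a) of Theorem A is therefore one direction of the next result.

\begin{prop}\label{prop:iff}
Let $X$ and $Y$ be connected posets, each with more than one element. Then $\widehat{X*Y}$ is a polytope if and only if $\widehat X$ and $\widehat Y$ are polytopes.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}, $\widehat{X*Y}$ is bounded and graded if and only if $\widehat X$ and $\widehat Y$ are. Assume that all three are, so that only (P) is in question. It is vacuous for the sections $\{\hat0\}$ and $\{\hat1\}$. It also holds for $\hat1/\hat0$, which has length at least $3$ and has connected proper part $X$, $Y$ or $X*Y$. The remaining sections $S$ of $\widehat{X*Y}$, $S_X$ of $\widehat X$ and $S_Y$ of $\widehat Y$ are of three kinds, which we match as follows.
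\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
S & S_X & S_Y\\ \hline
(x',y')/(x,y) & x'/x & y'/y\\
\hat1/(x,y) & \hat1/x & \hat1/y\\
(x,y)/\hat0 & x/\hat0 & y/\hat0
\end{array}
\]
Put $I=S_X\cap X$ and $J=S_Y\cap Y$. In each row $S\cap(X*Y)=I*J$. Hence $S\cong S_X$ if $|J|=1$, and $S\cong S_Y$ if $|I|=1$.

Suppose that $\widehat{X*Y}$ is a polytope. Given $S_X$, we can arrange that $|J|=1$: take $y'=y$ in the first row, $y$ maximal in the second, and $y$ minimal in the third. Then $S_X\cong S$ satisfies (P). So $\widehat X$ is a polytope, and by symmetry so is $\widehat Y$.

Conversely, suppose that $\widehat X$ and $\widehat Y$ are polytopes. We need only check (P) for $S$ when $|I|,|J|>1$. The third row is dual to the second, so we may assume that the least element of $S$ is $(x,y)$. The atoms of $S$ are then the elements
\[
(a,y)\ \text{ with }\ x\lessdot a\in I,\qquad\text{and}\qquad (x,b)\ \text{ with }\ y\lessdot b\in J.
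\]
Both kinds occur, and any two atoms $(a,y)$ and $(x,b)$ are covered by $(a,b)\in S$. If $\ell(S)=2$, every such $(a,b)$ is the greatest element of $S$. Then $a$ and $b$ are unique, and the proper part consists of exactly two atoms. If $\ell(S)\ge3$, every such $(a,b)$ is in the proper part, since $S$ is graded. So all the atoms lie in one component of the proper part. As each element of the proper part is an atom or lies above one, the proper part is connected.
\end{proof}

\section{Unique factorization of polytopes}

A polytope is \emph{prime} if it is non-trivial and is not isomorphic to a product of two non-trivial polytopes.

\begin{lemma}\label{lem:prime}
The core of a prime polytope $\po$ is a prime poset.
\end{lemma}

\begin{proof}
Suppose that $\breve\po\cong X*Y$ with $|X|,|Y|>1$. By Lemma~\ref{lem:basic}, $X$ and $Y$ are connected. By Proposition~\ref{prop:iff}, $\widehat X$ and $\widehat Y$ are polytopes. Their cores $X$ and $Y$ have positive length, and $\po\cong\widehat X\odot\widehat Y$, a contradiction.
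\end{proof}

\begin{proof}[Proof of Theorem A, part b)]
The length of the core is additive under $\odot$ and is positive for non-trivial polytopes, so prime factorizations exist by induction on this length. Isomorphisms of polytopes preserve the least and greatest faces, so they are the same thing as isomorphisms of cores. By Lemma~\ref{lem:prime}, two prime factorizations of $\po$ thus give an isomorphism between two products of connected prime posets, and Proposition~\ref{prop:iso} matches their factors.
\end{proof}

\section{Automorphism groups and flag orbits of products}

Let $\po=\qo_1^{m_1}\odot\dots\odot\qo_r^{m_r}$ be as in Theorem A. Then $\breve\po=X_1*\dots*X_t$, where the list $X_1,\dots,X_t$ contains each $\breve\qo_i$ exactly $m_i$ times. The group $N=\prod_i\G(\qo_i)^{m_i}$ acts on $\breve\po$ coordinatewise, and the group $T=\prod_i S_{m_i}$ acts by permuting the coordinates that belong to equal factors.

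\begin{proof}[Proof of Theorem A, part c)]
Since the $\qo_i$ are pairwise non-isomorphic, Lemma~\ref{lem:prime} and Proposition~\ref{prop:iso} show that every automorphism of $\breve\po$ is an element of $N$ followed by an element of $T$. Each factor has at least two elements, so no non-identity permutation in $T$ acts coordinatewise. Finally, $T$ normalizes $N$ by permuting its factors. Hence $\G(\po)\cong N\rtimes T$, which is the stated group.
\end{proof}

\begin{proof}[Proof of Theorem A, part d)]
The flags of a polytope correspond to those of its core, and $n_i=\ell(\breve\qo_i)\ge1$. By Lemma~\ref{lem:basic}, the flags of $\po$ are the tuples $(\Psi_1,\dots,\Psi_t;w)$, where $w$ ranges over a set $\mathcal A$ of
\[
|\mathcal A|=\frac{\bigl(\sum_i m_in_i\bigr)!}{\prod_i(n_i!)^{m_i}}
\]
words. The group $N$ moves the $\Psi_j$ independently and fixes $w$, so it has $|\mathcal A|\prod_ik_i^{m_i}$ orbits. The group $T$ permutes these orbits, and acts on $w$ by renaming its letters. Every letter occurs in $w$, so only the identity of $T$ fixes $w$. Each orbit of $\G(\po)$ is therefore a union of exactly $|T|=\prod_im_i!$ orbits of $N$, and
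\[
k=\frac{|\mathcal A|}{|T|}\prod_{i=1}^r k_i^{m_i}.\qedhere
\]
\end{proof}

\section*{Concluding remarks}

The number of faces played no role above. Since $T$ acts freely on $\mathcal A$, the ratio $|\mathcal A|/|T|$ is an integer, and part d) remains valid when some $k_i$ is an infinite cardinal.

Finite rank, on the other hand, is what makes the proof short. The fact that a layer of one factorization splits as a product in any other is also a step in the proof of Hashimoto's theorem for arbitrary connected posets \cite[Lemma 10.4.5]{Sch}. In that generality the Hasse diagram may have no edges at all. For polytopes it is connected, and the step reduces to the triangle inequality.

\begin{thebibliography}{10}

\bibitem{Bes} L. Be{\ss}mann, \emph{A recursive description of automorphism groups of inductively constructed polytopes}, arXiv:2206.03793 (2022).

\bibitem{BCILW} T. Boiko, J. Cuno, W. Imrich, F. Lehner and C. E. van de Woestijne, \emph{The Cartesian product of graphs with loops}, Ars Math. Contemp. 11 (2016), 1--9.

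\bibitem{Duf} D. Duffus, \emph{Automorphisms and products of ordered sets}, Algebra Universalis 19 (1984), 366--369.

\bibitem{GH} I. Gleason and I. Hubard, \emph{Products of abstract polytopes}, J. Combin. Theory Ser. A 157 (2018), 287--320. Numbering refers to arXiv:1603.03585.

\bibitem{HIK} R. Hammack, W. Imrich and S. Klav\v{z}ar, \emph{Handbook of Product Graphs}, 2nd ed., CRC Press, 2011.

\bibitem{Has} J. Hashimoto, \emph{On direct product decomposition of partially ordered sets}, Ann. of Math. (2) 54 (1951), 315--318.

\bibitem{ARP} P. McMullen and E. Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{Sch} B. S. W. Schr\"oder, \emph{Ordered Sets: An Introduction}, Birkh\"auser, 2003.

\bibitem{Tar} C. Tardif, \emph{Prefibers and the cartesian product of metric spaces}, Discrete Math. 109 (1992), 283--288.

\bibitem{Wal} J. W. Walker, \emph{Strict refinement for graphs and digraphs}, J. Combin. Theory Ser. B 43 (1987), 140--150.

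\end{thebibliography}

\end{document}
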